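# A short self-contained proof of the dimension formula for divergent trajectories on products of spaces of lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Guan, Marnat and Shi computed the Hausdorff dimension of the sets of divergent and $\delta$-escaping trajectories for weighted flows on products of spaces of lattices. Their proof rests on the variational principle of Das–Fishman–Simmons–Urbański and on the covering theorem of Kadyrov–Kleinbock–Lindenstrauss–Margulis. We prove the full theorem in a few pages without invoking either result. The lower bound comes from one lattice point count. The upper bound comes from a height function and a logarithmic average.

## 1. Introduction

Let $s\ge2$. For $1\le i\le s$ fix positive integers $m_i,n_i$ and a weight $a_i>0$, and put
$$d_i=m_i+n_i,\qquad b_i=\frac{m_in_i}{d_i},\qquad b_*=\min_i b_i .$$
Let $X_i=\mathrm{SL}_{d_i}(\mathbb R)/\mathrm{SL}_{d_i}(\mathbb Z)$ be the space of unimodular lattices in $\mathbb R^{d_i}$, and let $X=\prod_i X_i$. The flow $g_t$ on $X$ acts on the $i$-th factor by
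$$\operatorname{diag}\big(e^{a_it/m_i}I_{m_i},\ e^{-a_it/n_i}I_{n_i}\big).$$

A point $x\in X$ is *singular* if $g_tx$ eventually leaves every compact set as $t\to+\infty$. For $\delta\in(0,1]$, it is *$\delta$-singular* if, for every compact $K\subset X$, the set $\{t\ge0: g_tx\in K\}$ has upper density at most $1-\delta$. Write $D$ and $D_\delta$ for the sets of such points.

Let $\pi_j$ be the projection that forgets the $j$-th factor. Let $D^e$ be the set of $x\in D$ such that no $\pi_j(x)$ is singular for the projected flow. Let $D^e_\delta$ be the set of $x\in D_\delta$ such that no $\pi_j(x)$ is $\delta$-singular. Throughout, $\dim$ is Hausdorff dimension.

**Theorem** (An–Guan–Marnat–Shi [1, Theorem 1.4]). *For all weights and all $\delta\in(0,1]$,*
$$\dim D=\dim D^e=\dim X-b_*,\qquad \dim D_\delta=\dim D_\delta^e=\dim X-\delta b_* .$$

### Previous work

Cheung [3] proved the formula for $D$ when all $m_i=n_i=a_i=1$, and Yang [12] extended it to products of hyperbolic spaces. For a single factor, the formula for $D_\delta$ is due to Kadyrov, Kleinbock, Lindenstrauss and Margulis [10] (upper bound) and to Das, Fishman, Simmons and Urbański [4] (lower bound).

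To my knowledge, the only previous proof of the full theorem is that of [1]. Its upper bound combines the covering theorem of [10] with an inductive lemma for changing weights and a decomposition into product sets. Its lower bound constructs two families of templates and applies the variational principle, the main theorem of the long paper [4]. The recent extension to cone actions by Guan and Wu [8] follows the same scheme and also uses the variational principle.

### What is new

The contribution of this paper is the proof.

1. **The variational principle is replaced by a union bound over lattice vectors** (Lemma 1). No single factor has to diverge, so it suffices to produce one cusp excursion that starts and ends in a fixed compact set. We use no templates, games, mixing or quantitative nondivergence.
2. **One construction gives all the lower bounds.** Factor $i$ makes an excursion while $\sqrt t \bmod 1$ lies in an arc $J_i$ (§3.3).
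3. **The change of weights is just the scale invariance of $dT/T$** (§4.3). A single moment estimate on $X$ replaces the covering theorem and the decomposition into product sets.

Several ideas are borrowed.

- Letting one factor be in the cusp while another returns comes from [3, 1]. Passing to the flow with equal expansion rates comes from [1].
- Concatenation of cusp excursions appears in the work of Einsiedler and Kadyrov [5, 9]. For weighted vectors, Mirzadeh [11] recently obtained such excursions from thin parameter slabs, using quantitative nondivergence for the return. Lemma 1 is an analogue for all $(m,n)$, with an elementary proof.
- Lemmas 3 and 4 are a shortened form of the argument of [10], which builds on Eskin–Margulis–Mozes [6]. We use subcritical exponents, and we define the height as a maximum in the manner of Benoist–Quint [2]. Both lemmas are proved in full.

We quote only Mahler's compactness criterion and standard facts on Hausdorff dimension [7, Chapters 4 and 7]. These are the mass distribution principle and the inequality $\dim(E\times F)\ge\dim E+\dim F$, which is an equality when $E$ is a manifold.

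## 2. Notation and reduction

When working in one factor we drop the index $i$. Thus $d=m+n$ and $b=mn/d$. We write $Y$ for the space of unimodular lattices in $\mathbb R^d=\mathbb R^m\times\mathbb R^n$, and $M$ for the space of real $m\times n$ matrices. The symbol $|\cdot|$ denotes the Euclidean norm on vectors, matrices and exterior powers.

Let $\lambda_1(x)$ be the length of a shortest nonzero vector of $x\in Y$. By Mahler's criterion, the sets $\{\lambda_1\ge\varepsilon\}$ are compact. For $\theta\in M$ put
$$h_t=\begin{pmatrix}e^{nt/d}I_m&0\\0&e^{-mt/d}I_n\end{pmatrix},\qquad u_\theta=\begin{pmatrix}I_m&\theta\\0&I_n\end{pmatrix},\qquad\text{so that}\quad h_tu_\theta=u_{e^t\theta}h_t .$$
On the $i$-th factor, $g_t$ acts as $h_{c_it}$, where $c_i=a_i/b_i$.

Let $\mathbf M=\prod_iM_i$ and $\ell=\dim\mathbf M=\sum_i m_in_i$. We let $h_t$ and $u_\Theta$, for $\Theta\in\mathbf M$, act on $X$ factor by factor.

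Let $P$ be the product of the block lower triangular subgroups of the groups $\mathrm{SL}_{d_i}(\mathbb R)$. Then $\dim X=\dim P+\ell$. For $p\in P$ the elements $g_tpg_{-t}$, $t\ge0$, are bounded. Hence each of the four sets $\mathcal D$ in the theorem is $P$-invariant.

For $x\in X$, define the slice $\mathcal D(x)=\{\Theta:u_\Theta x\in\mathcal D\}$. The map $(p,\Theta)\mapsto pu_\Theta x$ is a local diffeomorphism $P\times\mathbf M\to X$, and the preimage of $\mathcal D$ is $P\times\mathcal D(x)$. The images of countably many such maps cover $X$, so
$$\dim\mathcal D=\dim P+\sup_x\dim\mathcal D(x).$$

Let $x^\circ=(\mathbb Z^{d_1},\dots,\mathbb Z^{d_s})$. Since $D^e\subset D\subset D_1$ and $D^e_\delta\subset D_\delta$, it suffices to prove
$$\dim D^e_\delta(x^\circ)\ge \ell-\delta b_*,\qquad \dim D^e(x^\circ)\ge\ell-b_*, \tag{L}$$
$$\dim D_\delta(x)\le\ell-\delta b_*\quad\text{for all }x\in X. \tag{U}$$

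## 3. The lower bound

### 3.1. One excursion

**Lemma 1.** *There are a compact set $K\subset Y$ containing $\mathbb Z^d$ and a constant $A\ge1$, depending only on $m,n$, with the following property. For $x\in K$ and $T\ge L\ge A$, let $\Omega(x,T,L)$ be the set of $\xi\in M$ such that $|\xi|\le A$, $h_Tu_\xi x\in K$, and*
$$\lambda_1(h_tu_\xi x)\le Ae^{L}e^{-\min(t,\,T-t)/d}\qquad(0\le t\le T). \tag{1}$$
*Then $\Omega(x,T,L)$ has volume at least $A^{-1}e^{-b(T-L)}$.*

*Proof.* Take $K=\{\lambda_1\ge\varepsilon\}$. We will choose $\varepsilon\in(0,1)$ first, and then $A$ large in terms of $\varepsilon$. Implied constants depend only on $m,n$, unless they carry the subscript $\varepsilon$.

*Choice of a vector.* By compactness, $x$ has a basis of vectors of length $O_\varepsilon(1)$. Its determinant is $\pm1$, so one basis vector $(p_0,q_0)$ has $|q_0|\gg_\varepsilon1$. Put $\xi_0=-p_0q_0^{\mathsf T}/|q_0|^2$ and $y=u_{\xi_0}x$. Then $|\xi_0|\ll_\varepsilon1$, and $y$ has a basis of vectors of length $O_\varepsilon(1)$ that contains $v=(0,q_0)$. Consequently:

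- $y$ has a fundamental parallelepiped $F$, of volume $1$, inside the ball of some radius $R=R(\varepsilon)$ about $0$;
- $\operatorname{dist}(w,\mathbb Rv)\gg_\varepsilon1$ for all $w\in y\setminus\mathbb Zv$.

*The excursion.* Put
$$r=e^{-nT/d},\qquad Q=e^{mT/d},\qquad\rho=e^{-n(T-L)/d}\le 1 .$$
Then $r^mQ^n=1$ and $r/\rho=e^{-nL/d}$. Let $S$ be the linear map of $\mathbb R^n$ that multiplies $q_0$ by $\rho$ and fixes $q_0^\perp$ pointwise. Let $Z$ be uniformly distributed in the unit ball of $M$, and set $\xi=\xi_0+ZS$.

These $\xi$ satisfy $|\xi|\ll_\varepsilon1$ and fill a set of volume $\asymp\rho^m=e^{-b(T-L)}$. For large $A$ they all satisfy (1), because $h_tu_\xi x$ contains the vector
$$h_tu_{ZS}v=\big(e^{nL/d}e^{-n(T-t)/d}Zq_0,\ e^{-mt/d}q_0\big).$$
It remains to show that $h_Tu_{ZS}\,y\notin K$ has probability at most $1/2$.

*The return.* If $h_Tu_{ZS}\,y\notin K$, then some primitive $w=(p,q)\in y$ satisfies
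$$|p+ZSq|<\varepsilon r,\qquad |q|\le Q. \tag{2}$$
Put $\sigma(w)=|Sq|$, which is a $1$-Lipschitz function of $w\in\mathbb R^d$. For a unit vector $e$, the vector $Ze$ is distributed like the first column of $Z$, so it has bounded density. Hence, for a given $w$, the event (2) has probability
$$\ll\big(\varepsilon r/\sigma(w)\big)^m .$$
We sum this over the primitive $w$ for which (2) is possible.

The vectors $w=\pm v$ contribute $\ll_\varepsilon(r/\rho)^m\le r/\rho$. Every other such $w$ has $|p|\le\sigma(w)+r$, and so
$$1\ll_\varepsilon\operatorname{dist}(w,\mathbb Rv)\le|p|+\sigma(w)\le2\sigma(w)+r .$$
For large $A$ the number $r$ is small, and we get $\sigma(w)\gg_\varepsilon1$ and $|p|\le2\sigma(w)$. We split these $w$ into two classes.

If $\sigma(w)\le2R$, then $w+F$ lies in $\{(p',q'):|p'|\le5R,\ |Sq'|\le3R\}$, a set of volume $O_\varepsilon(1/\rho)$. So there are $O_\varepsilon(1/\rho)$ such $w$, and they contribute $\ll_\varepsilon r^m/\rho\le r/\rho$.

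If $\sigma(w)>2R$, then $Q>2R$, and every $w'=(p',q')\in w+F$ satisfies
$$\tfrac12\sigma(w)\le\sigma(w')\le2\sigma(w),\qquad|p'|\le5\sigma(w'),\qquad|q'|\le2Q .$$
Summing over these $w$ gives
$$\sum_w\sigma(w)^{-m}\le2^m\int_{|q'|\le2Q}\int_{|p'|\le5|Sq'|}|Sq'|^{-m}\,dp'\,dq'\ll Q^n ,$$
with a constant independent of $\varepsilon$. So they contribute $\ll\varepsilon^mr^mQ^n=\varepsilon^m$.

The total probability is $O(\varepsilon^m)+O_\varepsilon(e^{-nL/d})$. Choose $\varepsilon$ so that the first term is at most $1/4$. Since $L\ge A$, the second is at most $1/4$ once $A$ is large. ∎

### 3.2. Prescribing the return times

**Proposition 2.** *Let $E\subset[0,\infty)$ be closed, with $0\in E$ and $\operatorname{dist}(t,E)=o(t)$ as $t\to\infty$. Suppose that $[0,\infty)\setminus E$ has density $\tau$. Let $W$ be the set of $\theta\in M$ such that, for some $C>0$,*

(a) *$\lambda_1(h_tu_\theta\mathbb Z^d)\ge1/C$ for all $t\in E$;*

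(b) *$\lambda_1(h_tu_\theta\mathbb Z^d)\le Ce^{-\operatorname{dist}(t,E)/d}$ for all $t\ge0$.*

*Then $\dim W\ge mn-\tau b$.*

*Proof.* Fix $L\ge A$. Define
$$t_0=0,\qquad t_{k+1}=\min\big(E\cap[t_k+L,\infty)\big),\qquad T_k=t_{k+1}-t_k .$$
The intervals $(t_k+L,t_{k+1})$ miss $E$. The hypotheses therefore give
$$k\le t_k/L,\qquad t_{k+1}/t_k\to1,\qquad\sum_{j<k}(T_j-L)\le(\tau+o(1))t_k. \tag{3}$$

Start from $x_0=\mathbb Z^d$. Given $x_k\in K$, choose $\xi_k$ uniformly at random in $\Omega(x_k,T_k,L)$, and put $x_{k+1}=h_{T_k}u_{\xi_k}x_k\in K$. The conditions defining $\Omega$ are closed in $(x,\xi)$, so this process is measurable. Set
$$\theta_k=\sum_{j\ge k}e^{t_k-t_j}\xi_j,\qquad\theta=\theta_0 .$$
Then $|\theta_k|\le2A$ and $\theta_k=\xi_k+e^{-T_k}\theta_{k+1}$. Induction on $k$ gives, for $0\le t\le T_k$,
$$h_{t_k+t}u_\theta\mathbb Z^d=h_tu_{\theta_k}x_k=u_{e^{t-T_k}\theta_{k+1}}\,h_tu_{\xi_k}x_k .$$
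Every point of $E$ lies in some $[t_k,t_k+L]$, so the middle expression gives (a). Since $t_k,t_{k+1}\in E$, the last expression and (1) give (b). Thus $\theta\in W$.

Now fix $z\in M$ and suppose that $|\theta-z|\le e^{-t_k}$. Then, for each $j<k$,
$$\Big|\xi_j-e^{t_j}\Big(z-\sum_{i<j}e^{-t_i}\xi_i\Big)\Big|\le e^{t_j-t_k}+2Ae^{-T_j}\le3Ae^{-T_j}.$$
Given $\xi_0,\dots,\xi_{j-1}$, this confines $\xi_j$ to a fixed ball. By Lemma 1, that event has conditional probability at most $C_1e^{-mnT_j+b(T_j-L)}$, where $C_1\ge1$ depends only on $m,n$. Multiplying these bounds and using (3), we get, uniformly in $z$,
$$\mathbb P\big(|\theta-z|\le e^{-t_k}\big)\le\exp\Big(-\Big(mn-\tau b-\frac{\log C_1}{L}-o(1)\Big)t_k\Big).$$
Since $t_{k+1}/t_k\to1$, the mass distribution principle gives $\dim W\ge mn-\tau b-(\log C_1)/L$. Let $L\to\infty$. ∎

### 3.3. Proof of (L)

Order the factors so that $b_1=b_*$, and fix $\eta>0$. Write $|J|$ for the length of $J\subset\mathbb R/\mathbb Z$. Choose open arcs $J_1,\dots,J_s\subset\mathbb R/\mathbb Z$ such that:

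- their union has length $\delta$, and is the whole circle if $\delta=1$;
- the union of any $s-1$ of them has length less than $\delta$;
- $|J_2|+\dots+|J_s|<\eta$.

To do this, cut an arc of length $\delta$ into $s$ consecutive pieces, all but the first very short. If $\delta=1$, lengthen each piece slightly at both ends. Since $s\ge2$, each $J_i$ has length less than $\delta$.

Put
$$E_i=\{0\}\cup\{t\ge0:\sqrt t\bmod1\notin J_i\}.$$
This set is closed and meets every interval $[k^2,(k+1)^2]$, so $\operatorname{dist}(t,E_i)=O(\sqrt t)$.

For a finite union of arcs $J$, the set $\{t:\sqrt t\bmod1\in J\}$ has density $|J|$, because it meets $[k^2,(k+1)^2]$ in measure $2k|J|+O(1)$. So Proposition 2 applies in the $i$-th factor with $E=c_iE_i$ and $\tau=|J_i|$. It gives sets $W_i$ with
$$\dim\prod_iW_i\ge\ell-\sum_i|J_i|b_i\ge\ell-\delta b_*-\eta\max_ib_i .$$
Let $\Theta\in\prod_iW_i$ and $x=u_\Theta x^\circ$.

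*The point $x$ escapes.* Let $J\subset\bigcup_iJ_i$ be a finite union of closed arcs. By compactness there is $\gamma\in(0,1)$ such that each point of $J$ is at distance at least $\gamma$ from the complement of some $J_i$. Note that $|t-t'|\ge\sqrt t\,|\sqrt t-\sqrt{t'}|$. Hence, if $t\ge1$ and $\sqrt t\bmod1\in J$, then $\operatorname{dist}(t,E_i)\ge\gamma\sqrt t$ for some $i$.

By (b), $g_tx\to\infty$ along this set of times, which has density $|J|$. Since $|J|$ can be arbitrarily close to $\delta$, we get $x\in D_\delta$. If $\delta=1$ we may take $J$ to be the whole circle, and then $x\in D$.

*Its projections do not.* By (a), $\pi_j(g_tx)$ stays in a compact set for $t\in\bigcap_{i\ne j}E_i$. This set of times has density $1-|\bigcup_{i\ne j}J_i|>1-\delta$. So $\pi_j(x)$ is not $\delta$-singular, and in particular not singular.

Thus $x\in D_\delta^e$, and also $x\in D^e$ when $\delta=1$. Letting $\eta\to0$ proves (L). ∎

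## 4. The upper bound

Fix $\alpha\in(0,1)$. In §§4.1–4.2 we work in one factor, and implied constants depend only on $m,n,\alpha$. Let $\mathcal I=[0,1)^{mn}\subset M$, and put
$$\omega_k=\min\Big(\frac km,\frac{d-k}n\Big)\qquad(0\le k\le d).$$
This sequence is concave, $\omega_0=\omega_d=0$, and $1/d\le\omega_k\le1$ for $0<k<d$.

### 4.1. Expansion on average

**Lemma 3.** *For $0<k<d$, $t\ge0$ and every nonzero decomposable $v\in\bigwedge^k\mathbb R^d$,*
$$\int_{\mathcal I}|h_tu_\theta v|^{-\alpha/\omega_k}\,d\theta\ll e^{-\alpha bt}\,|v|^{-\alpha/\omega_k}.$$

*Proof.* Let $\beta=\alpha/\omega_k$, and assume $|v|=1$. Suppose first that $k\le m$, so that $\beta<m/k\le m-k+1$. Projecting to the first $m$ coordinates gives
$$|h_tu_\theta v|\ge e^{b\omega_kt}\,|(I_m\ \ \theta)v| ,$$
where the $m\times d$ matrix $(I_m\ \ \theta)$ acts through its $k$-th exterior power. So it suffices to show that $\int_{\mathcal I}|(I_m\ \ \theta)v|^{-\beta}d\theta\ll1$.

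Let $B$ range over the $m\times m$ matrices with $|B-I_m|\le1/2$. The map $(B,\theta)\mapsto Z=(B\ \ B\theta)$ is injective, has bounded image, and has Jacobian $|\det B|^n\asymp1$. Also $|Zv|\asymp|(I_m\ \ \theta)v|$. Hence the integral is $\ll\mathbb E|Zv|^{-\beta}$, where $Z$ is now a standard Gaussian $m\times d$ matrix.

Since $v$ is a wedge of orthonormal vectors, $Zv$ is a wedge of $k$ independent standard Gaussian vectors in $\mathbb R^m$. By Gram–Schmidt, $|Zv|$ is distributed as the product of the norms of independent standard Gaussian vectors of dimensions $m,m-1,\dots,m-k+1$. So the expectation does not depend on $v$, and it is finite because $\beta<m-k+1$.

For $k>m$, use the Hodge star. The vector $*v$ is decomposable of degree $d-k<n$, and $|gv|=|g^{-\mathsf T}(*v)|$ for $g\in\mathrm{SL}_d(\mathbb R)$. The isometry $(p,q)\mapsto(q,-p)$ conjugates $(h_tu_\theta)^{-\mathsf T}$ to the matrix $h_tu_{\theta^{\mathsf T}}$ of the pair $(n,m)$. The first case, for that pair and degree $d-k$, gives the claim. ∎

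### 4.2. A height function

**Lemma 4.** *For each $t>0$ there are a continuous $f:Y\to[1,\infty)$ and a compact $K\subset Y$ such that, with $\chi=\mathbf 1_{Y\setminus K}$, all $x\in Y$ satisfy*
$$\sup_{\theta\in\mathcal I}f(u_{-\theta}x)\ll f(x),\qquad\int_{\mathcal I}f(h_tu_\theta x)\,d\theta\ll e^{-\alpha bt\chi(x)}f(x).$$
*The implied constants do not depend on $t$.*

*Proof.* For a subgroup $V\subset x$, let $|V|$ be the norm of the wedge of a basis, with $|\{0\}|=1$. Call $V$ primitive if $V=x\cap\mathbb RV$. Primitive subgroups satisfy the standard inequality
$$|V\cap W|\,|V+W|\le|V|\,|W|. \tag{4}$$
Indeed, $|V|/|V\cap W|$ and $|V+W|/|W|$ are the covolumes of the projections of $V$ to $(V\cap W)^\perp$ and to $W^\perp$. The second lattice is an orthogonal projection of the first, of the same rank.

Let $\kappa>0$ be a parameter. For primitive $V\subset x$ of rank $0<k<d$, define
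$$H(V)=-\frac{\log|V|+\kappa k(d-k)}{\omega_k},\qquad H(x)=\max\Big(0,\ \max_VH(V)\Big),\qquad f(x)=e^{\alpha H(x)}.$$
The maximum exists because each $\bigwedge^kx$ is discrete. Every subgroup $V\subset x$, of any rank $0\le k\le d$, then satisfies
$$\log|V|\ge-\omega_kH(x)-\kappa k(d-k). \tag{5}$$

Applying $g\in\mathrm{SL}_d(\mathbb R)$ changes each $H(V)$, and hence $H(x)$, by at most $d^2\log\max(\|g\|,\|g^{-1}\|)$, where $\|\cdot\|$ is the operator norm. This bound does not involve $\kappa$. It gives the continuity of $f$ and the first inequality of the lemma. Let $\Delta$ be the supremum of the bound over $g=h_tu_\theta$ with $\theta\in\mathcal I$, and fix $\kappa>2\Delta$.

Call a primitive $V\subset x$ of rank $0<k<d$ *dominant* if $H(V)\ge H(x)-2\Delta$. There is at most one dominant subgroup of each rank. Indeed, if $V\ne W$ are dominant of rank $k$, then $V\cap W$ and $V+W$ have ranks $k-j$ and $k+j$ for some $j\ge1$. By (4) and (5),
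$$-(\omega_{k-j}+\omega_{k+j})H(x)+2\kappa j^2\le-2\omega_k\big(H(x)-2\Delta\big).$$
Since $\omega$ is concave and $H(x)\ge0$, this gives $\kappa\le2\Delta$, a contradiction.

Now let $g=h_tu_\theta$ with $\theta\in\mathcal I$. If $H(gx)>0$, then $H(gx)=H(gV)$ for some primitive $V\subset x$. This $V$ is dominant, since $H(V)\ge H(gx)-\Delta\ge H(x)-2\Delta$. Therefore
$$f(gx)\le1+\sum_{V\text{ dominant}}e^{\alpha H(gV)} .$$
The sum has fewer than $d$ terms, so Lemma 3 gives
$$\int_{\mathcal I}f(h_tu_\theta x)\,d\theta\ll1+e^{-\alpha bt}f(x).$$
Take $K=\{H\le bt\}$, which is compact by (5) with $k=1$ and Mahler's criterion. The right side is at most $2f(x)$ everywhere, and at most $2e^{-\alpha bt}f(x)$ outside $K$. ∎

### 4.3. Proof of (U)

Fix an integer $N\ge2$, and apply Lemma 4 in every factor with $t=\log N$. This gives $f_i,K_i,\chi_i$. For $y=(y_i)\in X$ put
$$f(y)=\prod_if_i(y_i),\qquad\chi(y)=\sum_i\chi_i(y_i).$$
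Let $\mathbf I=[0,1)^\ell\subset\mathbf M$. There is $C\ge1$, independent of $N$, such that
$$\sup_{\Theta\in\mathbf I}f(u_{-\Theta}y)\le Cf(y),\qquad\int_{\mathbf I}f(h_tu_\Theta y)\,d\Theta\le CN^{-\alpha b_*\chi(y)}f(y). \tag{6}$$
Fix $x\in X$. Replacing $x$ by $u_\Theta x$ translates the slice, so it is enough to bound $\dim(D_\delta(x)\cap\mathbf I)$.

*A moment estimate.* For $\Theta\in\mathbf I$, let $\Theta_k\in\mathbf I$ be the entrywise fractional part of $N^k\Theta$. Put
$$x_k=u_{-\Theta_k}h_{kt}u_\Theta x=h_{kt}\,u_{N^{-k}\lfloor N^k\Theta\rfloor}\,x,\qquad\nu_k=\sum_{j<k}\chi(x_j).$$
On each $N$-adic cube of side $N^{-k}$, the points $x_0,\dots,x_k$ are constant and $\Theta_k$ is uniformly distributed in $\mathbf I$. Moreover
$$x_{k+1}=u_{-\Theta_{k+1}}h_tu_{\Theta_k}x_k .$$
Applying (6) on each such cube gives
$$\int_{\mathbf I}N^{\alpha b_*\nu_{k+1}}f(x_{k+1})\,d\Theta\le C^2\int_{\mathbf I}N^{\alpha b_*\nu_k}f(x_k)\,d\Theta .$$
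Since $f\ge1$, it follows that $\int_{\mathbf I}N^{\alpha b_*\nu_k}\,d\Theta\le C^{2k}f(x)$. By Markov's inequality, the set $\{\nu_k\ge\alpha\delta k\}$ is a union of at most
$$f(x)\,C^{2k}N^{k(\ell-\alpha^2\delta b_*)}$$
cubes of side $N^{-k}$. Summing over all large $k$ yields
$$\dim\{\Theta\in\mathbf I:\nu_k\ge\alpha\delta k\text{ for infinitely many }k\}\le\ell-\alpha^2\delta b_*+\frac{2\log C}{\log N}. \tag{7}$$

*Removing the weights.* We show that every $\Theta\in D_\delta(x)\cap\mathbf I$ lies in the set in (7). Consider the compact sets
$$K_i'=\{h_\tau u_\theta y:\ 0\le\tau\le t,\ \theta\in[0,1]^{m_in_i},\ y\in K_i\}\subset X_i .$$
Let $\varphi_i(T)\in[0,1]$ be the proportion of times $\tau\in[0,T]$ at which the $i$-th coordinate of $h_\tau u_\Theta x$ is outside $K_i'$. If the $i$-th coordinate of $x_j$ lies in $K_i$, no such time lies in $[jt,(j+1)t]$. Hence
$$\sum_i\varphi_i(T)\le\frac tT\,\nu_{\lceil T/t\rceil}. \tag{8}$$

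The definition of $\delta$-singularity, applied to the compact set $\prod_iK_i'$, gives
$$\liminf_{T\to\infty}\sum_i\varphi_i(c_iT)\ge\delta .$$
The measure $dT/T$ is invariant under scaling, so for all $R>1$,
$$\Big|\int_1^R\varphi_i(c_iT)\,\frac{dT}T-\int_1^R\varphi_i(T)\,\frac{dT}T\Big|\le|\log c_i| .$$
Sum over $i$, divide by $\log R$, and let $R\to\infty$. This gives $\limsup_{T\to\infty}\sum_i\varphi_i(T)\ge\delta$. By (8), $\limsup_k\nu_k/k\ge\delta>\alpha\delta$, as required.

Thus the right side of (7) bounds $\dim(D_\delta(x)\cap\mathbf I)$. Let $N\to\infty$, and then $\alpha\to1$. This proves (U) and completes the proof of the theorem. ∎

## 5. Complements

The first two statements below are noted in [1], and they also follow from the present proof.

**All weights at once.** The set in (7) does not depend on the weights. So the unions of $D$ and of $D_\delta$ over all weight vectors have the dimensions given in the theorem.

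**Locality.** Translating $\Theta$ by a rational tuple replaces each lattice in $u_\Theta x^\circ$ by a commensurable one. This changes $\lambda_1$ along the trajectory by a bounded factor, so the four slices at $x^\circ$ are invariant under rational translations. The points $pu_\Theta x^\circ$ are dense in $X$. Hence the formulas hold inside every nonempty open subset of $X$.

**One factor.** Section 4 does not use $s\ge2$. For $s=1$, the escape argument of §3.3 applies to the single arc $J_1=(0,\delta)$. So the proof also recovers the formula $\dim D_\delta=\dim Y-\delta b$ of [10, 4]. It does not give the lower bound for $D$ in a single factor, which the theorem does not need.
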